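# Perfect Squares and Degree Growth: A Characterization of Discrete Time Soliton Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito, Saitoh, Yamamoto and Yoshida proposed to recognize discrete time soliton equations by a perfect square that appears under periodic boundary conditions. We prove that such a square always comes from a local solution. For scalar nearest-neighbour equations with separated time levels, we then find all those of zero algebraic entropy and compute their degrees exactly. All the others, including the $q$-Lotka–Volterra maps of those authors, have entropy at least $\log(3/2)$ for all large periods.

## 1. Introduction

Most difference schemes for a soliton equation are not integrable, and one would like to recognize the exceptions from the form of the scheme. Singularity confinement [3] is one test, but a confining map can be chaotic [4]. A sharper test is the vanishing of the algebraic entropy [5], which means subexponential growth of the degrees of the iterates.

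Another test was proposed by Saito, Saitoh, Yamamoto and Yoshida [1], following [2]. Under periodic boundary conditions, one step of the discrete Lotka–Volterra equation [6] leads to a quadratic equation whose discriminant is a perfect square. The step therefore splits into a local map, called B-type, and a nonlocal map, called A-type, which carries the dynamics. The authors of [1] found the same splitting for the discrete KdV, Toda and KP equations and for $q$-deformations of them, mostly with period three. They gave no converse, and did not test the integrability of the new maps.

Later work has searched for lattice equations with slow degree growth by factorization [7] and has derived degree recurrences, partly on the basis of conjectures [8]. Halburd's method of counting singular values [9] now gives rigorous degrees for a given lattice equation or map [10, 11]. Quadratic growth has recently been proved for the $(1,s)$-staircase reductions of the discrete KdV equation in every dimension [12]. As far as we know, neither the converse to [1] nor the entropy classification of its maps has been obtained.

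The purpose of this paper is to supply both. We show that a perfect square for a single period $N\ge8$ forces a local solution. For equations of the same form as the Lotka–Volterra equation, with an arbitrary rational right-hand side, the squares are then parametrized by one rational function $h$. We determine exactly which $h$ give zero entropy. No hypothesis on singularity patterns is made.

In §2 we derive the A-type map for all periods, and in §3 we find all perfect squares. The classification is stated in §4 and proved in §5 and §6. In §7 we return to the maps of [1] and their conservation laws.

## 2. The discrete Lotka–Volterra equation and its relatives

After a relabelling of sites, the discrete Lotka–Volterra equation reads $(1-\bar x_n)\bar x_{n+1}=x_n(1-x_{n+1})$. It has the form

$$F(\bar x_n,\bar x_{n+1})=G(x_n,x_{n+1}),\qquad n\in\mathbb Z/N\mathbb Z.\tag{1}$$

We let $F$ be any rational function of degree one in each argument, and $G$ any nonconstant rational function. Then $\bar x_{n+1}$ is a Möbius function of $\bar x_n$, and periodicity gives a quadratic equation for $\bar x_1$. We work over $\mathbb C$, with $N\ge4$.

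The level curves of $F$ form a pencil with two or one reducible members. Accordingly, after a Möbius change of its values, $F=f(x)g(x')$ or $F=f(x)+g(x')$ with $f,g$ Möbius. We exclude two essentially linear cases:

- If a base point of the pencil lies on the diagonal, we move it to $(\infty,\infty)$, and (1) is linear in the new variables.
- If $F=xx'$, then (1) is linear in their logarithms.

Comparing the zeros and poles of $f$ and $g$ leaves three normal forms.

| type | $F$ | $a$ | $b$ | $S$ |
|---|---|---|---|---|
| LV | $(1-x)x'$ | $x$ | $1-x$ | $p=0,\ q=1,\ u=\infty$ |
| KdV | $1/x+x'$ | $1$ | $x^2$ | $p=\infty,\ q=0$ |
| mKdV | $\frac{x-q_1}{x-q_2}\,\frac{x'-p_2}{x'-p_1}$ | $\frac{(x-p_1)(x-p_2)}{p_2-p_1}$ | $\frac{(x-q_1)(x-q_2)}{q_2-q_1}$ | $p_1,p_2,q_1,q_2$ distinct |

Here $d\log F=dx'/a(x')-dx/b(x)$, with $dF$ in place of $d\log F$ in type KdV. Thus $a$ and $b$ are vector fields, each with two zeros on $\mathbb P^1$, and $S$ is the set of these zeros.

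Put $\mu=b/a$ and $\delta=\deg\mu$. We call the poles of $\mu$ the *$p$-points* and its zeros the *$q$-points*. Their order is $e=2$ in type KdV and $e=1$ otherwise.

Consider the equations $F(z_n,z_{n+1})=F(x_n,x_{n+1})$. For $z\ne x$ they are equivalent to

$$\frac{b(x_n)}{z_n-x_n}+\frac{\dot b(x_n)}2=\frac{a(x_{n+1})}{z_{n+1}-x_{n+1}}+\frac{\dot a(x_{n+1})}2=:\kappa_n ,\tag{2}$$

where a dot denotes the derivative. Indeed, the second expression is $\frac12\frac{g(z)+g(x)}{g(z)-g(x)}$, or $\frac1{g(z)-g(x)}$ in type KdV. The first is the same with $1/f$, or $-f$, in place of $g$. So $\kappa_n$ does not depend on the coordinate on $\mathbb P^1$, and it changes sign under $x\leftrightarrow z$.

Eliminating $z_n$ gives $\kappa_n=M_{x_n}(\kappa_{n-1})$, where

$$M_x(\kappa)=\mu(x)\bigl(\kappa-\tfrac12\dot a(x)\bigr)+\tfrac12\dot b(x)=\mu\kappa+\tfrac12a\dot\mu .\tag{3}$$

Put $\Pi=\prod_n\mu(x_n)$. The periodic solution is given by

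$$\kappa_0-\tfrac12\dot a(x_1)=\frac{\Theta}{1-\Pi},\qquad \Theta=M_{x_N}\cdots M_{x_2}\bigl(\tfrac12\dot b(x_1)\bigr)-\tfrac12\dot a(x_1),\tag{4}$$

and its cyclic shifts. We write $z=\iota(x)$ for the resulting map, a form of the birational $R$-matrix (see [14]).

**Lemma 1.** *Let $p$ be a $p$-point and $q$ a $q$-point. Let $c_1,\dots,c_m$ $(m\ge0)$ be independent variables, except that in types LV and KdV one of them may be a constant other than $p,q$. Then*

$$M_{c_m}\cdots M_{c_1}\bigl(\tfrac12\dot b(q)\bigr)=\tfrac12\dot a(p)$$

*only if $(q,c_1,\dots,c_m,p)$ is $(q,u,p)$ in type LV, $(q,p)$ in type KdV, or $(q_j,p_j)$ in type mKdV.*

We call these sequences *resonant*.

*Proof.* A nonconstant value stays nonconstant under further maps $M_c$.

In type mKdV, $\dot b(q_j)=\dot a(p_j)=(-1)^j$, and $M_c(\kappa)$ has a pole at $c=p_1$ or $c=p_2$. In type KdV both end values are $0$, and $M_c(\kappa)=c^2\kappa+c$.

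In type LV we must pass from $-\frac12$ to $\frac12$. Here $M_c(-\frac12)=\frac12-1/c$. Also $M_c(\kappa)$ is nonconstant in $c$ unless $\kappa=\frac12$, when it equals $-\frac12$. The claim follows in each case. ∎

Every component of $\Pi=1$ contains points with $(x_1,x_2)=(p,q)$ and general $x_3,\dots,x_N$. There $\Theta\neq0$ by Lemma 1. Hence each $\kappa_n$ has a simple pole along each component, and $z=x$ on it.

The wedge product of the forms $dx_{n+1}/a(x_{n+1})-dx_n/b(x_n)$ equals

$$\pm\Bigl(\frac1{\prod a(x_n)}-\frac1{\prod b(x_n)}\Bigr)dx_1\wedge\dots\wedge dx_N\neq0,$$

and it is unchanged when $x$ is replaced by $z$. So $\iota$ is dominant, and by symmetry it is a birational involution.

The numbers $1/\Pi(x)$ and $1/\Pi(z)$ are the multipliers of one Möbius map at its two fixed points. Therefore

$$\Pi(z)=\frac1{\Pi(x)},\qquad \bigwedge_n\frac{dz_n}{a(z_n)}=-\bigwedge_n\frac{dx_n}{b(x_n)},\tag{5}$$

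and the same holds with $a,b$ exchanged. In type LV the invariance of $\prod F(x_n,x_{n+1})$ gives in addition

$$\prod z_n=\pm\prod(1-x_n),\qquad \prod(1-z_n)=\pm\prod x_n.\tag{6}$$

In types LV and KdV, reversing the sites and applying $x\to1-x$ or $x\to1/x$ commutes with $\iota$ and exchanges $p$ and $q$. We call this the *reflection*.

## 3. Perfect squares

In this section the site variables $\xi_n\in\mathbb C^m$ may be vectors, so that the Toda and KP systems of [1] are included. Let $U(\xi,\xi')$ be an invertible $2\times2$ matrix of rational functions, acting by Möbius transformations. The periodic problem $\bar x_{n+1}=U(\xi_n,\xi_{n+1})\bar x_n$ has discriminant $(\operatorname{tr}\mathcal U)^2-4\det\mathcal U$, where $\mathcal U=U(\xi_N,\xi_1)\cdots U(\xi_1,\xi_2)$.

**Theorem 1.** *Suppose the discriminant is a perfect square for one $N\ge8$. Then there are rational maps $h_0,h_1$ from $\mathbb C^m$ to $\mathbb P^1$, possibly equal, such that*

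$$U(\xi,\xi')h_0(\xi)=h_1(\xi'),\qquad U(\xi,\xi')h_1(\xi)=h_0(\xi').$$

*For equation (1) this means that*

$$G(x,x')=F(h(x),h(x'))\tag{7}$$

*for a nonconstant rational function $h$. Conversely, (7) gives a perfect square for every $N$.*

*Proof.* We use spans of matrix products, an idea from the theory of matrix product states [15].

Clear the denominators of $U$. The eigenvalues of $\mathcal U$ are rational and integral, hence polynomial. Their product is $\prod\det U(\xi_n,\xi_{n+1})$, so each is a product of polynomials in two adjacent sites.

For general $\xi,\eta$, let $V_l(\xi,\eta)$ be the span of all products $U(\xi_l,\eta)\cdots U(\xi,\xi_2)$ with $l$ factors. Its dimension $r_l$ satisfies $1=r_1\le r_2\le\cdots$.

Fix $\xi_1=\xi$ and $\xi_5=\eta$. Then $\operatorname{tr}\mathcal U$ is a sum of two terms, each a function of $\xi_2,\xi_3,\xi_4$ times a function of $\xi_6,\dots,\xi_N$. So the trace pairing of $V_4(\xi,\eta)$ with $V_{N-4}(\eta,\xi)$ has rank at most two. Its rank is at least $r_4+r_{N-4}-4$, whence $r_4\le3$. Thus $r_l=r_{l+1}\le3$ for some $l$, and for general $\zeta$

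$$V_{l+1}(\xi,\eta)=V_l(\zeta,\eta)\,U(\xi,\zeta)=U(\zeta,\eta)\,V_l(\xi,\zeta).\tag{8}$$

Let $\mathcal A$ be the algebra of matrices that preserve $V_l(\xi,\eta)$ under right multiplication. Its dimension is at most three. By (8) it depends only on $\xi$, and $U(\xi,\zeta)$ conjugates $\mathcal A(\xi)$ to $\mathcal A(\zeta)$.

If $\mathcal A$ is not scalar, it has one or two common eigenlines. They are the images under $U(\xi,\zeta_0)^{-1}$ of those at a fixed $\zeta_0$, so they are rational in $\xi$. The matrix $U$ preserves or exchanges them, as required.

Suppose $\mathcal A$ is scalar. By (8), $V_{l+2}(\xi,\eta)=V_{l+1}(\zeta,\eta)U(\xi,\zeta)$, so $r_{l+2}=r_l$. Hence $V_l(\zeta,\eta)P$ is the same space for all invertible $P\in V_2(\xi,\zeta)$, and $r_2=1$. This says that $U(\zeta,\eta)U(\xi,\zeta)$ is independent of $\zeta$ up to a scalar. It follows that $U(\xi,\zeta)\propto P(\zeta)Q(\xi)$, with $Q(\zeta)P(\zeta)$ proportional to a constant matrix. Take $h_0=h_1=Pc$, where $c$ is an eigenvector of that matrix.

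Now consider (1). If $h_0,h_1$ were both constant, then $(h_0,h_1)$ and $(h_1,h_0)$ would both be base points of $F$, because $G$ is nonconstant. This happens in none of the three types. So $G=F(h_0(x),h_1(x'))=F(h_1(x),h_0(x'))$.

Separating variables gives $f(h_0)=cf(h_1)$ and $g(h_0)=cg(h_1)$ with $c$ constant, or the additive analogue. If $h_0\ne h_1$, the fixed points of the Möbius map taking $h_1$ to $h_0$ would be both the zeros of $a$ and the zeros of $b$. These sets differ, so (7) holds. Conversely, (7) provides the rational solution $\bar x_n=h(x_n)$. ∎

## 4. Classification of the A-type maps

Under (7), the B-type map is $\bar x=h(x)$ and the A-type map is $\bar x=\iota(h(x))$, with $h$ acting at each site. Let $d_k$ be the sum of the degrees, in the $N$ initial variables, of one component of the $k$-th iterate of the A-type map. The algebraic entropy is $\log\lambda$, where $\lambda=\lim d_k^{1/k}$.

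**Theorem 2.** *(a) If $h$ is a Möbius map in the table below, then for all $N\ge4$ and $k\ge0$*

$$d_k=1+\delta(N-1)\,\epsilon_k .$$

| row | type | $h$ | $\epsilon_k$ |
|---|---|---|---|
| 1 | any | $\mu\circ h=\mu$ | $(1-(-1)^k)/2$ |
| 2 | any | exchanges the $p$-points with the $q$-points | $k^2$ |
| 3 | LV | $1/(1-x)$ or $(x-1)/x$ | $\lceil3k^2/4\rceil$ |
| 4 | mKdV | $p_1\to p_2\to q_1\to q_2\to p_1$, or its inverse | $\lceil k^2/2\rceil$ |
| 5 | mKdV | exchanges $p_j,q_j$ for one $j$ and fixes the other two points | $1-\cos(k\pi/2)$ |

*(b) There is an absolute constant $N_0$ such that every other nonconstant rational $h$ has $\lambda\ge3/2$ for all $N\ge N_0$.*

Row 1 consists of the identity together with $-x$ in type KdV and $(p_1p_2)(q_1q_2)$ in type mKdV. Rows 4 and 5 occur only when $p_1,q_1$ are harmonic with respect to $p_2,q_2$.

Together, the theorems say that (1) splits into rational maps of zero entropy for infinitely many periods exactly when (7) holds with $h$ in the table.

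If $\deg h\ge2$, a general point has $(\deg h)^{Nk}$ preimages under the $k$-th iterate. Bézout's theorem bounds this number by $d_k^N$, so $\lambda\ge2$.

From now on $h$ is Möbius. We iterate the conjugate map $T=h\circ\iota$, which has the same degrees, and write $x^k=T^k(x^0)$ and $z^k=\iota(x^k)$.

### 4.1 Counting along hypersurfaces

Let $Z$ be an irreducible hypersurface in the space $(\mathbb P^1)^N$ of initial values. Write $v$ for the order along $Z$, and give $Z$ the weight $w_Z$, the sum of its $N$ partial degrees. Put

$$\langle\phi\rangle=\sum_Zw_Z\,\phi(Z),\qquad [y]_+=\max(y,0).$$

We say that $x_n$ *hits* $c$ with order $m$ if $v(x_n-c)=m>0$, using $1/x_n$ when $c=\infty$. At time $k$, the hits of $x_n$ at any given point have total $d_k$.

Let $\chi_n$ be the order of contact of $z_n$ with $x_n$. Counting intersections with the diagonal, and using (2) in a coordinate where $x_n$ is finite, we get

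$$\langle\chi_n\rangle=d_k+d_{k+1},\qquad \chi_n=\bigl[v(a(x_n))-v(\kappa_{n-1}-\tfrac12\dot a(x_n))\bigr]_+ .\tag{9}$$

The second formula also holds with $b,\kappa_n$ in place of $a,\kappa_{n-1}$.

For a nonzero rational differential form $\omega$, let $o(\omega)$ be its order along $Z$. Let $\ell(\omega)$ be its order as a logarithmic form, that is, in a basis containing $dt/t$, where $t$ is a local equation of $Z$. Both orders are superadditive under wedge products. We use three elementary facts.

- **(F1)** $\ell-1\le o\le\ell$.
- **(F2)** $\langle o(\omega)\rangle\le0$. Indeed $o(\omega)\le v(\phi)$ for any nonzero coefficient $\phi$ of $\omega$ in the initial variables, and $\langle v(\phi)\rangle=0$.
- **(F3)** $\ell(\bigwedge d\log g_i)\ge0$. By the Jacobian criterion, equality holds exactly when the leading terms of the $g_i$ in $t$ are algebraically independent. We then call the $g_i$ *generic*. No cancellation of leading terms can occur in a polynomial in generic quantities.

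A *state* is a divisorial valuation of $\mathbb C(x_1,\dots,x_N)$. Each $Z$ defines a state at each time $k$, by substituting $x=x^k$.

For a state, let $\nu_c$ be the total order of hits at $c$. Let $\nu_a,\nu_b$ be the corresponding sums over the zeros of $a,b$, with multiplicity. Put $A=\ell(dx_1\wedge\dots\wedge dx_N)$, computed in local coordinates. Then $A$ is at least the total order of all hits, and $A=1$ exactly when the state is a hypersurface of $(\mathbb P^1)^N$.

Primes will refer to the image of a state under $\iota$. By (5),

$$A'-\nu_a'=A-\nu_b,\qquad A'-\nu_b'=A-\nu_a.\tag{10}$$

In types LV and KdV, (6) and (10) show that $A-\nu_p-\nu_q=\ell(\bigwedge d\log\mu(x_n))$ is invariant under $\iota$.

### 4.2 Singularities of the involution

The *word* $[c_1,\dots,c_r]$ is the state in which $r$ consecutive variables hit $c_1,\dots,c_r$ simply and $A=r$. By (F3) it is unique once its position is given. In type KdV we use instead the words $[p,q]_\gamma$ and $[q,p]_\gamma$, in which the product of the two variables also hits $\gamma\in\mathbb C^*$ simply and $A=3$.

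The *resonant words* are $[q,u,p]$, $[q,p]_{-1}$ and $[q_j,p_j]$. The *direct words* are

- $[p,c,q]$ with $c\ne p,q$, and $[p,q,u]$, $[u,p,q]$, in type LV;
- $[p,q]_\gamma$ in type KdV;
- $[p_i,q_j]$ in type mKdV.

**Lemma 2.** *(a) The map $\iota$ permutes the hypersurfaces $x_n=c$ with $c\in S$, preserving the class $c=u$. It sends every other hypersurface to a hypersurface or a resonant word. It sends every resonant word to a hypersurface.*

*(b) It fixes every direct word.*

*(c) The sum $\sum_n\chi_n$ is $N$ on a component of $\Pi=1$, is $1$ on $x_n=u$, and is $0$ on all other hypersurfaces and on resonant words. On a direct word with $p$ at site $i$ and $q$ at site $j$,*

$$\sum_n\chi_n=e\,(j-i+1)+\nu_u.\tag{11}$$

*Proof.* Start from a hypersurface, so that $A=1$.

In types LV and mKdV, (10) bounds the hits of $z$ at $p$-points by $1-\nu_a$, and those at $q$-points by $1-\nu_b$. In type LV, (6) also gives $\nu'_p-\nu'_u=\nu_q-\nu_u$ and $\nu'_q-\nu'_u=\nu_p-\nu_u$. If the hypersurface is $x_n=c\in S$, these relations and (10) leave a single hit of the stated kind and $A'=1$.

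For any other hypersurface they leave two possibilities. Either $z$ has no hits in $S$ and $A'=1$. Or $z$ has one simple hit of each kind ($p$, $q$ and, in type LV, $u$), and $A'$ is their number. No $F(z_n,z_{n+1})$ has a zero or a pole, so in the second case the hits form a resonant word.

In type KdV, suppose first that the hypersurface is $x_n=0$. Then the $z_m$ are generic, so $1/z_m+z_{m+1}$ has pole order $\max(v(z_m),-v(z_{m+1}),0)$. This is $1$ for $m=n$ and $0$ otherwise, and $\sum v(z_m)=-1$. Hence the image is $z_{n+1}=\infty$. The case $x_n=\infty$ follows by reflection.

For any other hypersurface no $F$ has a pole. The hits of $z$ then come in pairs $(z_m,z_{m+1})=(0,\infty)$ of a common order, which is at most $v(1+z_mz_{m+1})$. By (F3), the sum of the latter orders is at most $A'-\nu_p'-\nu_q'=1$. So the image is a hypersurface or $[q,p]_{-1}$.

Next we compute $\chi_n$ on hypersurfaces. By (4), the $\kappa_n$ are finite except for their simple poles on $\Pi=1$. (On $x_m=p$, solve the recurrence backwards.) Formula (9) gives (c) at every site with $x_n\ne u$. If $x_n=u$, both adjacent values of $F$ have poles, so the single hit of $z$ is at site $n$, and $\chi_n=1$.

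Summing in (9) yields $d_1=1+\delta(N-1)>1$. Hence some hypersurface is sent to a resonant word. All resonant words are equivalent under symmetries of $\iota$, namely the cyclic shifts and, in type mKdV, $(p_1p_2)(q_1q_2)$. Since $\iota$ is an involution, each is sent to a hypersurface. That hypersurface is not $\Pi=1$ or $x_n=u$, so the contact is zero.

Finally take a direct word. We claim that $\kappa_n$ has a finite nonconstant value for $n$ outside the range $i\le n<j$. In types LV and mKdV, apply (4) at site $i$. There $\Theta\ne0$ by Lemma 1, and $\Pi$ is a variable independent of the sites outside $[i,j]$, which proves the claim. In type KdV, each such $(1-\Pi)\kappa_n$ is a nonempty sum of distinct monomials of odd degree in the outside variables, while $\Pi$ is even.

By (3), $\kappa_n$ then has a pole of order $e$ for $i\le n<j$, and (9) gives (11).

By (2), $z_n$ is the image of $x_n$ under a Möbius map that depends on $\kappa_{n-1}$ and fixes the zeros of $a$. This map degenerates only for $\kappa_{n-1}=\pm\frac12$, or $0$ in type KdV, and it is the identity for $\kappa_{n-1}=\infty$. The same holds with $b$ and $\kappa_n$. So $z$ has the same hits in $S$ as $x$, with the same orders. The middle letter $c$ and the label $\gamma$ are kept because the contact on $[i,j]$ is at least $e$. By (10), $A'=A$, which proves (b). ∎

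## 5. Maps of zero entropy

We prove Theorem 2(a) by Halburd's counting method [9].

For $h$ in the table, Lemma 2 describes the orbit of every $Z$. Its state remains a hypersurface until it becomes $h(V)$, with $V$ a resonant word. It then runs through $h(V),h^2(V),\dots$, which are direct words until a resonant one is reached. At the next step it is a hypersurface again.

Let $m_k$ be the weight of the $Z$ that enters such a pattern at time $k$ at a given position. Thus $m_k=0$ for $k\le0$.

Each hypersurface $x_n=c$, with $c$ a $p$-point or a $q$-point, has weight one at all times. This is because $T$ permutes these hypersurfaces, together with those for $c=u$ in row 3. On the words, $\Pi$ has a finite nonconstant value. So $\deg\Pi(x^k)=\delta N$, and this is the total weight of the components of $\Pi=1$.

We now count the hits at a $p$-point, and count contacts by (9) and Lemma 2(c).

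**Row 1.** The word $h(V)$ is already resonant. We get $d_k=1+m_k$ and $d_k+d_{k+1}=d_0+d_1$.

**Row 2.** The word $h(V)$ is direct and $h^2(V)$ is resonant. Hence $d_k=1+m_k+m_{k-1}$. In type mKdV we average here over the two patterns and the two $p$-points. The contacts give

$$d_k+d_{k+1}=\begin{cases}N+3m_k+(d_k-m_{k-1})&\text{in type LV},\\ 2N+4m_k&\text{otherwise}.\end{cases}$$

The bracket counts the hits at $u$ outside resonant words. In all types $m_{k+1}-2m_k+m_{k-1}=\delta(N-1)$, so $m_k=\delta(N-1)k(k+1)/2$.

**Row 3.** The pattern consists of $[u,p,q]$ and $[p,q,u]$ in some order, followed by $[q,u,p]$. Hence

$$d_k=1+m_k+m_{k-1}+m_{k-2},\qquad d_{k+1}=N+2m_k+2m_{k-1}-m_{k-2}.$$

**Row 4.** Up to exchanging the indices, one pattern is the single word $[q_2,p_2]$. The other is $[p_1,q_1],[p_2,q_2],[q_1,p_1]$, and we let $m_k$ refer to it. Counting hits at $p_1$,

$$d_k=1+m_k+m_{k-2},\qquad d_k+d_{k+1}=2N+2m_k+2m_{k-1}.$$

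In rows 3 and 4 we obtain $m_{k+1}-m_k-m_{k-1}+m_{k-2}=\delta(N-1)$. Thus $m_k=\delta(N-1)\lfloor(k+1)^2/4\rfloor$.

**Row 5.** One pattern is a single resonant word, and the other is $[p_j,q_j],[q_j,p_j]$. Hence $d_k=1+m_k+m_{k-1}$ and $d_k+d_{k+1}=2N+2m_k$. So $m_{k+1}+m_{k-1}=2(N-1)$.

Substituting $m_k$ into $d_k$ gives the last column of the table. ∎

## 6. Maps of positive entropy

Let $h$ be a Möbius map outside the table, and suppose that $\lambda<3/2$. Choose $k$ maximizing $d_k(2/3)^k$, and put $d=d_k$. Since $d_1\ge N$, we have

$$k\ge1,\qquad d\ge N,\qquad d_{k+j}\le(3/2)^jd\quad(j\ge-1).$$

Write $x=x^k$. The next step is described by $z^+=z^k$ and the data of §2, which we now mark with $+$. The previous step is described in the same way by $z^-=h(x^{k-1})$ and the data transported by $h$, which we mark with $-$. Thus $p^-=h(p)$ and $\mu^-=\mu\circ h^{-1}\neq\mu^+$. By (9),

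$$\langle\chi_n^+\rangle\le\tfrac52d,\qquad\langle\chi_n^-\rangle\le\tfrac53d.\tag{12}$$

We show that (12) fails for large $N$. All implied constants below are absolute.

### 6.1 LV and KdV maps with $h(p)=p$ and $h(q)=q$

Here $A-\nu_p-\nu_q$ is invariant under $T$. Let $\mathcal C$ be the class of states in which this quantity is $1$ and, up to a cyclic shift, the only hits at $p,q$ are $x_1=q$ and $x_r=p$, with a common order $j\ge1$. We take $r=3$ in type LV and $r=2$ in type KdV. The class contains the resonant words and is preserved by $h$.

Let $\rho$ be the order with which $x_2$ hits $u$ in type LV, or $x_1x_2$ hits $-1$ in type KdV. By (F3), $\rho\le1$. If $\rho=j$, the state is a resonant word.

If $\rho<j$, then $M_{x_r}\cdots M_{x_1}(\kappa)=\tau\kappa+\theta$ with $v(\tau)=0$ and $v(\theta)=\rho-j$. Indeed, $\theta$ is $-\mu(x_3)/x_2$ plus a regular term in type LV, and is $x_2(1+x_1x_2)$ in type KdV. The other $M_{x_n}$ are regular and invertible. So $\kappa_r,\dots,\kappa_N$ have poles of order at least $j-\rho$. Hence $\chi_n\ge j-\rho$ at every site, except possibly site 2 in type LV.

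The image under $\iota$ again lies in $\mathcal C$. In type KdV this follows from $v(\Pi(z))=0$. In type LV we also use $v((1-z_1)z_2)=v((1-z_2)z_3)$. With $v(\Pi(z))=0$ this gives $v(\mu(z_2))=0$ and $v(1-z_1)=v(z_3)$.

By Lemma 2(a), every state that occurs is therefore a hypersurface or lies in $\mathcal C$. Counting hits at $p$ gives $\langle j\rangle=N(d-1)$.

Since $h$ is not in row 1, $\rho^+$ and $\rho^-$ cannot both be positive. Thus $\sum_n(\chi_n^++\chi_n^-)\ge(N-1)j$. By (12), $\frac{25}6d\ge(N-1)(d-1)$, which is false for $N\ge7$.

In types LV and KdV we may now assume that $\{p^+,q^+\}\ne\{p^-,q^-\}$.

### 6.2 A differential form with few zeros

Put $L=N-3$. From now on we look only at the sites $1,\dots,L$.

**Lemma 3.** *The functions $\kappa_0^+,\kappa_0^-,x_1,\dots,x_L$ are algebraically independent. In type LV with $h(S)\ne S$, they remain so after adjoining $\kappa_0$ of an adjacent third time step.*

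*Proof.* Let $\mathbf k_n$ be the column of the two or three values $\kappa_n$. It is rational in $\mathbf k_{n-1}$ and $x_n$.

Suppose $x_{n+1}$ is algebraic over $\mathbb C(\mathbf k_0,x_1,\dots,x_n)$ for some $0\le n<L$. By cyclic symmetry so are $x_{n+2},x_{n+3},\dots$. This is impossible, since $n+3<N$. It remains to show that the entries of $\mathbf k_0$ are independent.

If $(\kappa_0^+,\kappa_0^-)$ lies on an irreducible curve, so does $(\kappa_1^+,\kappa_1^-)$. The curve is then invariant under $(M_x^+,M_x^-)$ for general $x$. The maps $M^+_x$ do not commute, because their fixed point $a\dot\mu/2(1-\mu)$ has a pole where $\mu=1$. So some commutator is a nontrivial translation preserving the curve. The curve is therefore a line, and it is not parallel to an axis. Invariance of its slope gives $\mu^+=\mu^-$, a contradiction.

For three steps, one of the four points $h^{\pm1}(p),h^{\pm1}(q)$ lies outside $S$. Otherwise $h\{p,q\}$ and $h^{-1}\{p,q\}$ would lie in $S$ and contain $u$, giving $h(S)=S$. By reflection and time reversal we may assume that $c=h^{-1}(q)\notin S$.

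Suppose $P(\kappa^-_0,\kappa_0^+,\kappa_0^{++})=0$ with $P$ irreducible, where $\kappa^{++}$ belongs to the last step. The same relation holds at $n=1$. As $z^+_1$ is transcendental over $\mathbb C(\mathbf k_0)$, we may put $z_1^+=c$ in it. Then:

- $\kappa_1^{++}=-\frac12$;
- $\kappa_1^+$ is an invertible affine function of $\kappa_0^+$;
- $x_1$ is a nonconstant function of $\kappa_0^+$, so $\kappa_1^-$ is an invertible affine function of $\kappa_0^-$ over $\mathbb C(\kappa_0^+)$.

Hence $P(\cdot,\cdot,-\frac12)\equiv0$. This makes $\kappa_0^{++}$ constant, which is false. ∎

The following estimate is a many-variable form of the Riemann–Hurwitz count used in the Mason–Stothers theorem. Let the quantities $\nu_c$ now be summed over $1\le n\le L$, so that $\langle\nu_c\rangle=Ld$. Put

$$\nu=\sum_{c\in S^+\cup S^-}\nu_c,\qquad \chi^\pm=\sum_{n=1}^L\chi_n^\pm,\qquad \Pi^\pm=\prod_{n=1}^L\mu^\pm(x_n),\qquad\pi^\pm=-v(\Pi^\pm)=\nu_{a^\pm}-\nu_{b^\pm}.$$

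Let $\beta$ be the total pole order of $\kappa_0^\pm$ and $\kappa_L^\pm$. Since $\deg\kappa^\pm_n\le d_k+d_{k\pm1}$, we have $\langle\beta\rangle=O(d)$.

For a vector field $s\neq0$ with both zeros in $S^+\cup S^-$, consider

$$\omega=d\kappa_0^+\wedge d\kappa_0^-\wedge\bigwedge_{n=1}^L\frac{dx_n}{s(x_n)} .$$

It is nonzero by Lemma 3. By (F3), $\ell(\omega)\ge\nu-\nu_s-\beta$. Replacing $\kappa_0^\pm$ by $\kappa_L^\pm$ multiplies $\omega$ by $\Pi^\pm$, and the same bound holds for the resulting forms. Hence

$$\ell(\omega)\ge R-\beta,\qquad R=\nu-\nu_s+[\pi^+]_++[\pi^-]_+ .\tag{13}$$

In each type we shall choose $s$ so that $\nu\le5R$ for all $Z$. Then

$$o(\omega)\ge-2\beta.\tag{14}$$

This follows from (13) and (F1) when $\nu>0$. When $\nu=0$, the forms $dx_n/s(x_n)$ are regular, and (14) is immediate.

Call $Z$ *ordinary* if $\beta=o(\omega)=0$. Call a set of hypersurfaces *negligible* if it contributes $O(d)$ to $\langle\nu\rangle$. For non-ordinary $Z$, (13) and (14) give $R\le2(o(\omega)+3\beta)$. By (F2), $\langle o(\omega)+3\beta\rangle=O(d)$. So the non-ordinary $Z$ are negligible.

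For an ordinary $Z$ with $\nu>0$ we have $R=\ell(\omega)=1$. If also $\pi^\pm\le0$, equality holds in (F3). Then $\kappa_0^\pm$ have nonconstant values, and they are generic together with the local coordinates at the $L$ sites.

For such a $Z$, fix one sign. Suppose there is one simple hit at a $p$-point, one at a $q$-point, and at most one other hit (none in type mKdV).

Suppose the $q$-point comes first. By Lemma 1, $\kappa$ acquires a pole at the $p$-point unless the stretch between them is resonant. In type KdV it does so even then, because $x_nx_{n+1}$ cannot hit $-1$. The pole would persist to $\kappa_L$, contrary to $\beta=0$.

If the $p$-point comes first, the computation of (11) applies. We obtain:

> **Rule.** Either the hits contain a resonant sequence on consecutive sites, in type LV or mKdV, or the $p$-point comes first and $\chi\ge2e+\nu_u$.

If there are no hits at $p$- or $q$-points, (9) gives $\chi\ge\nu_u$.

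### 6.3 KdV maps

By reflection we may assume $p^+\ne p^-$. Exchanging the two signs if necessary, we may also assume $q^+\ne p^-$. Let $s$ vanish at $p^+$ and $p^-$. Then

$$R\ge\nu_{q^+}+2[\nu_{p^+}-\nu_{q^+}]_++2[\nu_{p^-}-\nu_{q^-}]_+ .$$

Also $\nu_{q^-}\le R$, since $q^-$ is either $p^+$ or not a zero of $s$. It follows that $\nu\le5R$.

An ordinary $Z$ with $\nu_{p^+}>0$ has $R=1$. Hence $\nu_{p^+}=\nu_{q^+}=1$ and $\pi^\pm\le0$. Its only other possible hit is a simple one at $p^-$. The Rule gives $\chi^+\ge4$, so

$$\langle\chi^+\rangle\ge4Ld-O(d).$$

For large $N$ this contradicts (12), for either choice of sign.

### 6.4 mKdV maps

Take $s=a^+$. Then

$$R=\nu-\min(\nu_{a^+},\nu_{b^+})+[\pi^-]_+\ge\nu/2+[\pi^-]_+ .$$

So every ordinary $Z$ has $\nu\le2$ and $\pi^-\le0$. Since $\langle\pi^-\rangle=0$ and $|\pi^-|\le\nu$, we get $\langle|\pi^-|\rangle=O(d)$. The choice $s=a^-$ gives the same bound for $\pi^+$.

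Apart from a negligible set, every $Z$ with $\nu>0$ is therefore ordinary for both choices and has $\pi^\pm=0$. It has exactly two simple hits, which are a $p$-point and a $q$-point for each sign. Every point has $\langle\nu_c\rangle=Ld$, so for large $N$ we conclude that $S^+=S^-$.

Since $h$ is not in row 2, two cases remain.

**The map $h$ preserves $\{p_1,p_2\}$.** As it is not in row 1, it transposes exactly one of the pairs $\{p_1,p_2\}$ and $\{q_1,q_2\}$. No sequence is then resonant for both signs, so the $p$-point always comes first. Thus $\langle\chi^+\rangle\ge4Ld-O(d)$, contradicting (12).

**Exactly one point $p$ is a $p$-point for both signs.** Then exactly one point $q$ is a $q$-point for both. The two hits are either $\{p,q\}$ or the complementary pair, and each pair has weight $Ld-O(d)$.

On the complementary pair, the first hit is a $p$-point for one of the signs, so $\chi^++\chi^-\ge2$. On $\{p,q\}$ we have $\chi^++\chi^-\ge4$, unless $(q,p)$ is resonant for both signs.

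In that exceptional case $h$ sends some $(q_i,p_i)$ to $(q_j,p_j)$. It sends the other resonant pair to the remaining pair in reverse order. This is row 5 if $i=j$ and row 4 if $i\ne j$, so it is excluded.

Hence $\langle\chi^++\chi^-\rangle\ge6Ld-O(d)$, which contradicts (12).

### 6.5 Lotka–Volterra maps

Let $s$ vanish at $p^+$ and $p^-$, doubly if they coincide. Put $\sigma^\pm=\min(\nu_{p^\pm},\nu_{q^\pm})$. Then $R=\nu-\sigma^+-\sigma^-$. At least three of the points $p^\pm,q^\pm$ are distinct, so $R\ge\max(\sigma^+,\sigma^-)$ and $\nu\le3R$.

We first show that

$$\deg\Pi(x^j)=O(d)\qquad(j=k-1,\ k).\tag{15}$$

If $h(S)=S$, then by (6) the map $T$ permutes, up to sign, the ratios of $\prod x_n$, $\prod(1-x_n)$ and $1$. So the degree is $N\le d$.

Otherwise, form $\omega$ at time $j+2$, where (14) is equally valid. Put $\omega_n=\omega\wedge d\kappa_n^{(j)}$ for $n=0,L$, where $\kappa^{(j)}$ belongs to the step from time $j$ to $j+1$. These forms are nonzero by Lemma 3. They satisfy $o(\omega_n)\ge-2\beta'$, where $\beta'$ is the total pole order of all six end values, and $\langle\beta'\rangle=O(d)$.

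The variables $z^j_1,\dots,z^j_L$ are rational in the quantities occurring in $\omega$. So the recurrence for $\kappa^{(j)}$ gives

$$\omega_L=\Pi'\omega_0,\qquad \Pi'=\prod_{n=1}^L\mu(z_n^j).$$

Hence $o(\omega_0)\ge[-v(\Pi')]_+-2\beta'$, and (F2) gives $\deg\Pi'=O(d)$. Restoring the three missing factors and using (5) proves (15).

By (15) and (5), $\langle|\pi^\pm|\rangle=O(d)$. Apart from a negligible set, every $Z$ with $\nu>0$ is therefore ordinary and satisfies

$$\pi^\pm=0,\qquad\sigma^\pm\le1,\qquad\nu=1+\sigma^++\sigma^-.$$

By the Rule, $\chi^\pm\ge2\nu_{p^\pm}+\nu_{u^\pm}$ unless the hits are the resonant sequence $(q^\pm,u^\pm,p^\pm)$. If for one sign this sequence never occurs, then $\langle\chi^\pm\rangle\ge3Ld-O(d)$ for that sign, contradicting (12).

So both sequences occur. The first has $\nu=3$, hence $\sigma^-=1$ and $p^-,q^-\in S^+$. Likewise $p^+,q^+\in S^-$. These four points include three distinct ones, so $S^+=S^-$.

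Since $h$ is not the identity, $(q^+,u^+,p^+)$ is not resonant for the sign $-$. By the Rule, $p^-$ precedes $q^-$ in it. Therefore $(h(p),h(q))$ is $(q,u)$ or $(u,p)$, and $h$ is in row 3. This contradiction completes the proof of Theorem 2. ∎

## 7. Discussions

We have shown that the perfect square of [1] detects a local solution, and that integrability is a further condition on that solution.

Consider the $q$-Lotka–Volterra map of [1] with all its parameters equal to $\alpha$. After rescaling and relabelling, it is of type LV with $h(x)=1-\alpha^2x$. This is in the table only for $\alpha^2=1$. For every other $\alpha\neq0$, the map has entropy at least $\log(3/2)$ when $N\ge N_0$, although its discriminant is a perfect square. Degrees can only drop under specialization, so the same holds for very general unequal parameters.

For $N=3$, up to a cyclic shift, this map is the integrable $q$-Painlevé IV equation [13]. Some lower bound on $N$ in Theorem 2(b) is therefore necessary. The $q$-KdV map of [1] with equal parameters, by contrast, is in row 2.

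The distinction can be seen in the conservation laws. The $q$-Lotka–Volterra map multiplies $\prod x_n$ by a constant, but the relevant quantity is $\Pi$. In row 2 we have $\mu\circ h=c/\mu$ for a constant $c$, so by (5) each step multiplies $\Pi$ by $c^N$. In type LV the corresponding equation is

$$(1-\bar x_n)\,\bar x_{n+1}=\frac{c\,x_n(1-x_{n+1})}{\bigl(1+(c-1)x_n\bigr)\bigl(1+(c-1)x_{n+1}\bigr)} .$$

In the variables $\mu(x_n)$, with the sites reversed, $T$ is the generalized $q$-Painlevé equation of Kajiwara, Noumi and Yamada [14] with equal parameters. Theorem 2 shows that it is the only continuous family of zero entropy in type LV.

Row 3 is also related to a known equation. Suppose $y$ satisfies the Mikhailov–Xenitidis equation [16]

$$(y_n^k+y_{n+1}^{k+1})\,y^k_{n+1}y_n^{k+1}+1=0.$$

Put $x_n^k=-y_n^k/y_{n+1}^{k+1}$ and $z^k=h^{-1}(x^{k+1})$, with $h=1/(1-x)$. Then $F(x^k_n,x^k_{n+1})$ and $F(z^k_n,z^k_{n+1})$ both equal $1/(y_n^{k+1}y_{n+1}^{k+1}y_{n+2}^{k+1})$. We do not claim that the individual equations in the table are new. Our contribution is the completeness of the list, with the degree formulas and the entropy gap.

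Two questions remain. Our constant $N_0$ is effective but large, and we have not classified the maps with $4\le N<N_0$, which include the four-point example of [1]. Also, Theorem 1 covers the Toda and KP systems, whereas Theorem 2 treats only one field per site.

## References

1. S. Saito, N. Saitoh, J. Yamamoto and K. Yoshida, *A characterization of discrete time soliton equations*, arXiv preprint (August 2001).
2. Y. Narita, S. Saito, N. Saitoh and K. Yoshida, J. Phys. Soc. Jpn. **70** (2001) 1246.
3. B. Grammaticos, A. Ramani and V. Papageorgiou, Phys. Rev. Lett. **67** (1991) 1825.
4. J. Hietarinta and C. Viallet, Phys. Rev. Lett. **81** (1998) 325.
5. M. P. Bellon and C.-M. Viallet, Commun. Math. Phys. **204** (1999) 425.
6. R. Hirota and S. Tsujimoto, J. Phys. Soc. Jpn. **64** (1995) 3125.
7. J. Hietarinta and C. Viallet, *Searching for integrable lattice maps using factorization*, arXiv:0705.1903.
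8. J. A. G. Roberts and D. T. Tran, *Algebraic entropy of (integrable) lattice equations and their reductions*, arXiv:1703.01069.
9. R. G. Halburd, Proc. R. Soc. A **473** (2017) 20160831.
10. T. Mase, *Exact calculation of degrees for lattice equations: a singularity approach*, arXiv:2402.16206.
11. T. Takenawa, *Degree growth, orbit graphs, and functoriality for birational dynamical systems*, arXiv:2606.29274.
12. A. Dzhamay, A. Stokes and R. Willox, *Staircase reductions of the discrete KdV equation as pseudo-automorphisms in arbitrarily high dimension*, arXiv:2612.09364.
13. K. Kajiwara, M. Noumi and Y. Yamada, *A study on the fourth $q$-Painlevé equation*, arXiv:nlin/0012063.
14. K. Kajiwara, M. Noumi and Y. Yamada, *Discrete dynamical systems with $W(A^{(1)}_{m-1}\times A^{(1)}_{n-1})$ symmetry*, arXiv:nlin/0106029.
15. D. Pérez-García, F. Verstraete, M. M. Wolf and J. I. Cirac, Quantum Inf. Comput. **7** (2007) 401.
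16. A. V. Mikhailov and P. Xenitidis, *Second order integrability conditions for difference equations. An integrable equation*, arXiv:1305.4347.
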